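\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\title[Optimal approximation of topological $G$-manifolds]{Approximation of topological $G$-manifolds by locally finite complexes of optimal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\x}{\times}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}

\begin{abstract}
Q~Khan proved that a topological $G$-manifold, with proper action of a Lie group $G$, is $G$-homotopy equivalent to a countable $G$-CW complex. We show that the complex can be chosen locally finite and of dimension at most that of the manifold, simultaneously on every component of every fixed set (\ref{thm:main}). For each cocompact action, all of these bounds are optimal (\ref{prop:sharp}). Local finiteness and the bound on total dimension also hold for cohomology manifolds with locally contractible fixed sets. The main tool is a version of Wall's dimension theorem for locally compact $G$-ANRs (\ref{thm:ANR}).
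\end{abstract}

\maketitle

\section*{Historical introduction and statement of results}

A separable absolute neighborhood retract (ANR) has the homotopy type of a countable CW complex (O~Hanner 1951, J~Milnor 1959). J\,H\,C~Whitehead (1949) traded countable complexes for locally finite ones, and C\,T\,C~Wall (1965) showed that a space dominated by an $n$-complex is equivalent to a complex of dimension at most $\max(3,n)$. Since surfaces are triangulable, every topological $n$-manifold is therefore equivalent to a locally finite complex of dimension at most $n$. Our aim is the same statement in the presence of a proper action of a Lie group $G$.

For smooth actions it follows from S~Illman's triangulations \cite{Illman83, Illman00}. Without smoothness, the existence of some $G$-CW model is due to M~Murayama \cite{Murayama} for $G$-ANRs with $G$ compact, to E~Elfving \cite{Elfving} for locally linear actions, and to Antonyan--Elfving \cite{AE} for proper $G$-ANRs. Q~Khan \cite[7.1]{Khan3} obtained a countable model for every $\Z$-cohomology manifold with locally contractible fixed sets. This includes every \emph{topological $G$-manifold}, meaning that all fixed sets are manifolds \cite[7.3]{Khan3}. His theorem gives neither a dimension bound nor local finiteness. When both $G$ and the manifold are compact, he had found a finite-dimensional model \cite[2.5]{Khan1}, whose dimension depends on an embedding in a representation; he notes there that finite-dimensionality may be lost for noncompact manifolds. W~L\"uck made Wall's theory equivariant \cite[\S14]{Lueck}. For discrete $G$, his work and a nerve argument bound the total dimension by $\max(3,\dim M)$.

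Our main theorem (\ref{thm:main}) has the hypotheses of Khan's. It provides a countable, \emph{locally finite} $G$-CW complex $Y\simeq_G M$, having only isotropy groups that occur in $M$, with
\[
\dim Y\leqslant\dim M \quad\text{and}\quad \dim Y/G\leqslant\dim M/G .
\]
If $M$ is a topological $G$-manifold, the same complex satisfies
\[
\dim Y^H\leqslant\dim M^H\quad\text{for every compact } H\leqslant G,
\]
component by component and with no exception in low dimensions. If moreover $M/G$ is compact, then every $G$-CW model satisfies the reverse inequalities (\ref{prop:sharp}). Finite complexes cannot be expected, even for compact locally linear actions, by F~Quinn's example \cite[2.1.4]{Quinn}. Granting the recently announced proof of the Hilbert--Smith conjecture, the theorem for topological $G$-manifolds extends to second-countable locally compact groups (\ref{cor:lc}).

Most of the work is done for arbitrary finite-dimensional, locally compact, separable $G$-ANRs (\ref{thm:ANR}), which may have infinitely many orbit types near a point. We dominate such a space, with control at infinity, by a complex having the right dimension on each fixed component (\S\S\ref{sec:lifts}--\ref{sec:skeleta}). We then carry out Wall's infinite cancellation in a locally finite way (\S\ref{sec:reduce}). This needs dimension at least three, so for manifolds the fixed components of cohomogeneity at most two are treated geometrically (\S\ref{sec:low}).

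One gap remains. When the fixed sets are only locally contractible, our bound on an individual fixed set has Wall's form $\max(3,-)$. Removing the $3$ there would settle whether every two-dimensional euclidean neighborhood retract is equivalent to a $2$-complex (\ref{exm:ENR}), and we do not decide that question.

\section{Fixed components and homotopy lifts}\label{sec:lifts}

Until Corollary~\ref{cor:lc}, $G$ is a second-countable Lie group. All actions are proper in the sense of Palais, so slices exist \cite[2.3.1]{Palais61}. A \textbf{$G$-ANR} is a $G$-metrizable absolute neighborhood $G$-extensor for $G$-metrizable proper $G$-spaces. Finite $G$-CW complexes are $G$-ANRs, for instance by \cite[5.14]{Khan3}.

A \textbf{cell} is an equivariant cell $G/H\x D^k$, and $k$ is its \textbf{degree}. The union of the cells of $Y$ of degree at most $k$ is $Y^{(k)}$. The symbol $\dim$ always means covering dimension. The words finite, countable and locally finite refer to the CW complex $Y/G$. The \textbf{carrier} of a subset is the least subcomplex containing it.

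\begin{defn}
A countable $G$-CW complex is \textbf{LFS} if it has locally finite skeleta. A $G$-map from it is \textbf{skeletally proper} if it is proper on each skeleton.
\end{defn}

Call a family of subcomplexes \emph{point-finite} if each cell lies in only finitely many members. A cellular map of LFS complexes is skeletally proper exactly when, for each $k$, the carriers of the images of the closed cells of degree $k$ are point-finite. Cellular approximation \cite[2.1]{Lueck} and homotopy extension can be performed cell by cell inside carriers, and we always do so. They then preserve skeletal properness, as well as any condition that one subcomplex be mapped into another.

In \S\S\ref{sec:lifts}--\ref{sec:reduce}, \emph{$X$ is a second-countable, locally compact, finite-dimensional $G$-ANR.} Its fixed sets are ANRs \cite[1.9]{Khan3}, and $\dim X/G<\infty$ by \cite[1.7.32]{Palais60} applied in slices. The extension property, applied to a tube retraction, gives:
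\begin{itemize}
\item[$(*)$] Each invariant neighborhood of an orbit contains a smaller one that $G$-deforms, within the first, into the orbit.
\end{itemize}

\begin{defn}
Let $\rho:Z\to X$ be a $G$-map. The \textbf{label} of $z\in Z$ is the pair $(G_z,C_z)$, where $C_z$ is the component of $X^{G_z}$ containing $\rho(z)$. Put
\[
\delta(z)=\delta(G_z,C_z):=\dim (GC_z/G)\quad\text{and}\quad Z_d:=\{z\in Z\mid \delta(z)\leqslant d\}.
\]
The labels of the points of $X$ itself, with $\rho=\id$, are the \textbf{types} of $X$.
\end{defn}

If $\rho':Z'\to X$ and $f:Z\to Z'$ satisfy $\rho'f\simeq_G\rho$, then $C_{f(z)}\subseteq C_z$, so $f(Z_d)\subseteq Z'_d$. Hence a $G$-homotopy equivalence $Z\to X$ restricts to $G$-homotopy equivalences $Z_d\to X_d$. If $Z$ is a $G$-CW complex, each open cell has a label up to conjugacy, and $Z_d$ is a subcomplex.

\begin{lem}\label{lem:closed}
The set $X_d$ is closed in $X$, and $\dim X_d/G\leqslant d$.
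\end{lem}

\begin{proof}
If $y$ is near $Gx$, then by $(*)$ the set $C_y$ contains some $gx$, hence contains $gC_x$. So $\delta(y)\geqslant\delta(x)$, and $X_d$ is closed. There are only countably many conjugacy classes of compact subgroups \cite[3.9]{Khan3}, hence of types. Thus $X_d/G$ is a countable union of $\sigma$-compact sets $GC/G$ of dimension at most $d$. Apply the countable sum theorem \cite[1.5.3]{Engelking}.
\end{proof}

Let $V\subseteq X$ be invariant and open, and let $\rho:K\to V$ be a $G$-map from a $G$-CW complex. A \textbf{lift} over an invariant set $B\subseteq V$ is a $G$-map $s:B\to K$ together with a $G$-homotopy in $V$ from the inclusion to $\rho s$. Lifts over subsets of $V\x I^j$ are defined likewise, using the projection to $V$. The next lemma is an equivariant form of the principle that covering dimension bounds homotopy dimension; compare \cite[7.2.3.6]{Lurie}.

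\begin{lem}\label{lem:lift}
Let $P_0\subseteq P$ be closed invariant subsets of $V$, with $P/G$ compact and $\dim (P-P_0)/G\leqslant d$. Suppose, for each $x\in P-P_0$, that the homotopy fiber of $K^{G_x}\to V^{G_x}$ over $x$ is $(d-1)$-connected. Then each lift over $P_0$ extends over $P$.
\end{lem}

\begin{proof}
A lift over a closed invariant subset of $P\x I^j$ extends to an invariant neighborhood. Indeed, $s$ lands in a finite subcomplex, which is a $G$-ANR, and after extending $s$ we extend the homotopy in the $G$-ANR $V$. By Borsuk's usual argument, lifts then have the homotopy extension property.

We prove the following by induction on $m=-1,\dots,d$. \emph{Let $P_0\subseteq B\subseteq P$ be closed and invariant with $\dim(B-P_0)/G\leqslant m$, and let $0\leqslant j\leqslant d-m$. Then each lift over $B\x\partial I^j\cup P_0\x I^j$ extends over $B\x I^j$.} The case $m=-1$ is trivial, and the case $m=d$ is the lemma.

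Let $m\geqslant0$. Since $j\leqslant d$, the given lift extends over $Gx\x I^j$ for each $x\in B$. So it extends over $\overline O\x I^j$ for some invariant open neighborhood $O$ of $x$ in $B$. By the separation theorem \cite[1.5.13]{Engelking}, we may assume $\dim(\partial O-P_0)/G\leqslant m-1$. Cover $B$ by finitely many such sets $O_1,O_2,\dots$, and put
\[
R_i:=P_0\cup\Bigl(\overline{O_i}-\bigcup_{l<i}O_l\Bigr),\qquad B_i:=P_0\cup R_1\cup\dots\cup R_i .
\]
Suppose an extension $\alpha$ over $B_{i-1}\x I^j$ has been found. We also have an extension $\beta$ over $R_i\x I^j$. The set $A:=B_{i-1}\cap R_i$ lies in $P_0\cup\bigcup_{l<i}\partial O_l$. So the inductive statement for $(m-1,j+1)$ gives a homotopy from $\beta$ to $\alpha$ over $A\x I^j$, relative to the given lift. By homotopy extension, deform $\beta$ relative to the given lift until it agrees with $\alpha$ there. The two then glue over $B_i\x I^j$.
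\end{proof}

\section{Approximation with locally finite skeleta}\label{sec:skeleta}

Fix an invariant function $\phi:X\to[0,\infty)$ that is proper on $X/G$. Given a $G$-CW complex $L$ with a $G$-map to $X$, and an invariant open set $V\subseteq X$, let $L(V)$ be the largest subcomplex mapped into $V$. For $a\in\Z$, write $L\ang a:=L(\{\phi>a\})$.

\begin{prop}\label{prop:dominate}
There are a $G$-homotopy equivalence $\rho:L\to X$ from a $G$-CW complex whose cells are labelled by types, a countable locally finite subcomplex $K$, and a cellular $G$-homotopy $h:L\x I\to L$, such that:
\begin{enumerate}
\item each cell $\sigma$ of $K$ has degree at most $\delta(\sigma)$;
\item each $L\ang a$ contains all but finitely many cells of $K$;
\item $h_0=\id$, $h_1(L)\subseteq K$, and $h(L\ang a\x I)\subseteq L\ang{a-1}$ for all $a$.
\end{enumerate}
\end{prop}

\begin{proof}
Build $L$ and $\rho$ skeleton by skeleton. Attach to $L^{(k-1)}$ one cell $G/H\x D^k$ for every type $(H,C)$ and every pair of maps $\alpha:S^{k-1}\to (L^{(k-1)})^H$ and $\beta:D^k\to C$ with $\beta|S^{k-1}=\rho\alpha$. Extend $\rho$ by $\beta$. Let $L'$ be the largest subcomplex satisfying (1).

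Let $V$ be invariant and open, and let $(H,C)$ be a type. After cellular approximation, any relative homotopy class of $L(V)^H\to V^H$ over $C$ is represented by one of the pairs $(\alpha,\beta)$, and the corresponding cell kills it. So this map is a weak equivalence over $C\cap V$. In the same way, $L'(V)^H\to V^H$ is $\delta(H,C)$-connected over $C\cap V$.

By Lemma~\ref{lem:closed}, we may now apply Lemma~\ref{lem:lift} to $L'(V)\to V$ successively for $d=0,1,\dots,\dim X/G$. It follows that, for any closed cocompact invariant $P\subseteq V$, a lift over a closed invariant subset $P_0$ extends over each $P_0\cup(P\cap X_d)$, and so over $P$. For each integer $j\geqslant0$, first choose a lift over $\phi^{-1}(j)$ with $V=\phi^{-1}(j-\frac12,j+\frac12)$. Then extend over $\phi^{-1}[j,j+1]$ with $V=V_j:=\phi^{-1}(j-\frac12,j+\frac32)$. We obtain a $G$-map $s:X\to L'$ and a $G$-homotopy $\theta$ from $\id$ to $\rho s$. The carrier $K$ of $s(X)$ is a union of finite subcomplexes of the $L'(V_j)$, one for each $j$. So $K$ is countable and locally finite, and (1) and (2) hold.

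On $\{\phi>a\}$, the map $s$ lands in $L\ang{a-1}$ and $\theta$ stays in $\{\phi>a-1\}$. Construct, cell by cell, a $G$-homotopy $h$ from $\id$ to $s\rho$, together with a homotopy from $\rho h$ to $\theta(\rho\x\id)$ relative to the ends. For a cell with label $(H,C)$, take the largest $a$ such that the cell lies in $L\ang a$. The extension over that cell exists within $L\ang{a-1}$ and $\{\phi>a-1\}$, by the weak equivalence above. Thus $\rho$ is a $G$-homotopy equivalence. A cellular approximation of $h$ relative to $L\x0$ satisfies (3).
\end{proof}

We next use the cubical splitting of a coherent idempotent; compare \cite{Ranicki} and \cite[\S4.4.5]{Lurie}.

\begin{prop}\label{prop:T}
There is a skeletally proper $G$-homotopy equivalence $T\to X$ from an LFS complex whose cells are labelled by types. There is also a skeletally proper cellular $G$-homotopy $\eta:T\x I\to T$ such that, for all $d$,
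\[
\eta_0=\id,\qquad \eta(T_d\x I)\subseteq T_d,\qquad \eta_1(T_d)\subseteq T^{(d)} .
\]
\end{prop}

\begin{proof}
For $y\in K$ and $t=(t_1,\dots,t_k)\in I^k$, put $\mu(y,t):=h_{t_k}\cdots h_{t_1}(y)\in L$. Let $T$ be the quotient of $\coprod_{k\geqslant0}K\x I^k$ by the reductions
\[
(y,t',0,t'')\sim(y,t',t''),\qquad (y,t',1,t'')\sim(h_1\mu(y,t'),t''),
\]
where $t'$ and $t''$ are strings of coordinates. Both reductions preserve $\mu$. Hence reductions at two different coordinates give the same result in either order. So $T$ is built from $K$ by attaching $K\x I^k$ along $K\x\partial I^k$, for $k=1,2,\dots$ in turn.

The map $\mu:K\x I^k\to L$ is cellular and carries $K\ang a\x I^k$ into $L\ang{a-k}$. By \ref{prop:dominate}(2), the attaching maps are cellular and proper. So the $k$-th stage is a locally finite complex containing $T^{(k)}$, and $\rho\mu$ is proper on it. The cell $\sigma\x I^k$ has the same label as $\sigma$.

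Define $\eta_u(y,t):=(y,t,u)$. This respects the reductions, and it is cellular and skeletally proper. We have $\eta_0=\id$ and $\eta_1=h_1\mu$. Since also $\mu h_1=h_1\simeq_G\id$, the map $\mu:T\to L$ is a $G$-homotopy equivalence. Any $G$-homotopy starting at the identity preserves $T_d$. Finally, $\eta_1(T_d)\subseteq K_d\subseteq T^{(d)}$ by \ref{prop:dominate}(1).
\end{proof}

\section{Reduction of dimension}\label{sec:reduce}

\begin{lem}[Hurewicz]\label{lem:Hurewicz}
Let $B$ be obtained from a $G$-CW complex $Z$ by attaching cells $\tau=G/H_\tau\x D^k$. Assume that $k\geqslant3$, or that $k=2$ and the attaching maps factor through the $G/H_\tau$. Regard $\tau$ as an element of $\pi_k(B^{H_\tau},Z^{H_\tau},z_\tau)$, for a chosen base point $z_\tau$. Then, for compact $H$ and $z\in Z^H$, the group $\pi_k(B^H,Z^H,z)$ is free abelian on the elements $w\cdot g\tau$. Here $gH_\tau\in(G/H_\tau)^H$, and $w$ is a path in $Z^H$ from $z$ to $gz_\tau$, the pair $(gH_\tau,w)$ being taken up to homotopy.
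\end{lem}

\begin{proof}
The space $B^H$ is $Z^H$ with the manifolds $(G/H_\tau)^H\x D^k$ attached. The pair is $(k-1)$-connected, and the inclusion induces isomorphisms on $\pi_0$ and $\pi_1$. So $\pi_k(B^H,Z^H,z)$ is $H_k$ of the pair of universal covers. By excision, this is the sum over $\tau$ of $H_0$ of the induced covers of the $(G/H_\tau)^H$.
\end{proof}

The cancellation below is Eilenberg's, as used by Wall \cite{Wall} and L\"uck \cite{Lueck}. The idea of spreading cells along rays goes back to Whitehead \cite[Theorem~13]{Whitehead}. What has to be checked in addition is that the resulting equivalence is skeletally proper, which permits induction.

\begin{prop}\label{prop:swindle}
Let $d\geqslant3$. Let $(T,A)$ be a pair of LFS complexes with a $G$-map $T\to X$. Suppose a skeletally proper cellular $G$-homotopy of pairs $\eta$ deforms $\id_T$ to a map into $A\cup T^{(d)}$. Then there are an LFS complex $Y\supseteq A$ and a skeletally proper cellular $G$-homotopy equivalence $f:T\to Y$ extending $\id_A$, such that each cell of $Y-A$ has degree at most $d$ and has the label of a cell of $T-A$.
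\end{prop}

Labels on $Y$ are defined by means of a homotopy inverse of $f$.

\begin{proof}
Put $Z:=A\cup T^{(d-1)}$ and $B:=A\cup T^{(d)}$, with inclusion $\iota:B\to T$. Note $\eta(Z\x I)\subseteq B$. Extend the reverse of $\eta|Z$ to a deformation of $\eta_1$ in $B$. It ends at a map $r:T\to B$ with $r|Z=\id$. The resulting homotopy from $\id$ to $\iota r$ runs forth and back on $Z$, so a second homotopy extension changes it to a homotopy $\eta'$ relative to $Z$. We take $r$ and $\eta'$ cellular and skeletally proper.

Below, $\sigma$ and $\tau$ range over the cells of $B-Z$. Choose $z_\sigma$ in the $0$-skeleton of the carrier of $\sigma$, joined to the boundary of $\sigma$ by an $H_\sigma$-fixed path in the intersection of that carrier with $Z$. Homotopy groups are understood on the $H$-fixed sets, for all compact $H$ and all base points in $Z^H$. All homomorphisms commute with the operations $w\cdot g(-)$.

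\emph{Step 1: a complex of degree $d$ relative to $Z$.}
Put $F:=\pi_d(B,Z)$, $q:=r_*\iota_*:F\to F$, and $p:=1-q$. Since $\iota_*r_*=1$ and $r|Z=\id$, we have $q^2=q$ and $\partial q=\partial$, and $r_*$ maps $\pi_d(T,Z)$ isomorphically onto $qF$.

Form $E$ from $Z$ by attaching a sphere $G/H_\sigma\x S^{d-1}$ at $z_\sigma$, for each $\sigma$ and each $i\geqslant1$. As $E$ retracts to $Z$, Lemma~\ref{lem:Hurewicz} gives
\[
\pi_{d-1}(E)=\pi_{d-1}(Z)\oplus\bigoplus_{i\geqslant1}F .
\]
Write $(x)_i$ for $x\in F$ placed in the $i$-th summand. Form $Y'$ from $E$ by attaching cells $[\sigma,i]=G/H_\sigma\x D^d$, for $i\geqslant0$, along the classes
\[
\partial\sigma+(p\sigma)_1\quad\text{if } i=0,\qquad (q\sigma)_i+(p\sigma)_{i+1}\quad\text{if } i\geqslant1 .
\]
Then $\pi_d(Y',E)=\bigoplus_{i\geqslant0}F$, and the boundary map to $\pi_{d-1}(E,Z)$ is
\[
b:(x_i)_{i\geqslant0}\longmapsto(px_{i-1}+qx_i)_{i\geqslant1}.
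\]
This is surjective, with kernel $(qF)_0$. So $(Y',Z)$ is $(d-1)$-connected on all fixed sets. Therefore $E$ $G$-deforms in $Y'$ into $Z$, relative to $Z$, and $\pi_d(E,Z)\to\pi_d(Y',Z)$ is zero. The exact sequence of the triple identifies $\pi_d(Y',Z)$ with $(qF)_0$.

\emph{Step 2: the equivalence.}
The boundary of $(q\sigma)_0$ in $\pi_{d-1}(E)$ is $\partial q\sigma+(pq\sigma)_1=\partial\sigma$. So $\id_Z$ extends to a $G$-map $\gamma:B\to Y'$ sending each $\sigma$ to $(q\sigma)_0$. By Step~1, $f:=\gamma r$ induces isomorphisms $\pi_k(T,Z)\to\pi_k(Y',Z)$ for $k\leqslant d$. Thus $f$ is $d$-connected on all fixed sets. Since the cells of $Y'-Z$ have degree at most $d$, there is $u:Y'\to T$ extending $\id_Z$ with $fu\simeq_G\id$ relative to $Z$. Then $u$ induces the inverse isomorphisms, so it too is $d$-connected. Hence there is $v:B\to Y'$ with $uv\simeq_G\iota$, and $u(vr)\simeq_G\id$. So $u$ has both a left and a right homotopy inverse, and $f$ is a $G$-homotopy equivalence.

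\emph{Step 3: proper choices.}
For a subcomplex $N\subseteq B$, put $F_N:=\pi_d(N,N\cap Z)$. Let $E_N$ be the union of $N\cap Z$ and the spheres with $i=1$ that belong to cells of $N$. Let $N_0(\sigma)$ be the carrier of $\sigma$, and let $N_{m+1}(\sigma)$ be the carrier of $N_m(\sigma)\cup r\eta'(N_m(\sigma)\x I)$. For fixed $m$, these finite complexes form a point-finite family of bounded degree.

The class $q\sigma=r_*\sigma$ is already defined in $F_{N_1(\sigma)}$. There we fix an expression
\begin{equation}\label{eq:q}
q\sigma=\sum\pm\, w\cdot g\tau,
\end{equation}
with each path $w$ in the $1$-skeleton. Attach $[\sigma,0]$ by a map into $E_{N_1(\sigma)}$. Then the union $Y''$ of $E_B$ and all the cells $[\sigma,0]$ is LFS.

The homotopy $r\eta'$ shows that $r_*r_*\sigma=r_*\sigma$ holds already in $F_{N_2(\sigma)}$. So the boundary computation of Step~2 is valid in the union of $E_{N_2(\sigma)}$ and the cells $[\tau,0]$ with $\tau\subseteq N_1(\sigma)$. Define $\gamma$ on $\sigma$, cellularly, with values in this finite complex. These complexes are point-finite, so $f:T\to Y''$ is skeletally proper.

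\emph{Step 4: local finiteness.}
Let $\Gamma$ be the $G$-CW complex with a cell $G/H_\sigma=Gv_\sigma$ for each $\sigma$, and a cell $G/H_\sigma\x I$ from $v_\sigma$ to $gv_\tau$ for each term of \eqref{eq:q}. Map it to $Z$ by $v_\sigma\mapsto z_\sigma$ and by the paths $w$. By point-finiteness, $\Gamma$ is locally finite and this map is proper. Use it to attach $\Gamma\x[1,\infty)$ to $Y''$ along $\Gamma\x1$.

For $i\geqslant2$, attach the $i$-th sphere of $\sigma$ at $(v_\sigma,i)$. For $i\geqslant1$, attach $[\sigma,i]$ by the formula of Step~1, expanded by \eqref{eq:q}. In doing so, replace each $w$ by the corresponding edge of $\Gamma\x i$ or $\Gamma\x(i+1)$, and join the two levels by $v_\sigma\x[i,i+1]$. The result $Y$ is LFS, and its cells outside $A$ have degree at most $d$. Collapsing the rays gives a $G$-homotopy equivalence $Y\to Y'$ that is the identity on $Y''$. So $f:T\to Y''\subseteq Y$ is as required. Every cell of $Y-Z$ has the label of some $\sigma$.
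\end{proof}

\begin{thm}\label{thm:ANR}
Let $X$ be a second-countable, locally compact, finite-dimensional $G$-ANR. Then $X$ is $G$-homotopy equivalent to a countable, locally finite $G$-CW complex in which each cell $\sigma$ is labelled by a type of $X$ and has degree at most $\max(3,\delta(\sigma))$. If $X_2$ admits a locally finite $G$-CW structure, the bound can be improved to $\delta(\sigma)$.
\end{thm}

\begin{proof}
Take $T$ from Proposition~\ref{prop:T}. We construct skeletally proper cellular $G$-homotopy equivalences $f_d:T_d\to Y_d$, with $Y_d$ countable, locally finite, and satisfying the stated bounds.

In general, start at $d=3$ by applying Proposition~\ref{prop:swindle} to $(T_3,\varnothing)$. Under the additional hypothesis, start instead at $d=2$, with $Y_2:=X_2$ and with $f_2$ a cellular approximation of $T_2\to X_2$. An open cell of $X_2$ has a type $(H,C)$ as its label, and its orbit space lies in $GC/G$. So its degree is at most $\delta(H,C)$.

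Given $f_{d-1}$, apply Proposition~\ref{prop:swindle} to $(T_d,T_{d-1})$, obtaining $T_d\to Y'\supseteq T_{d-1}$. Put $Y_d:=Y'\cup_{f_{d-1}}Y_{d-1}$. The new cells have degree at most $d$ and labels with $\delta=d$. Since $f_{d-1}$ is skeletally proper, $Y_d$ is locally finite and $Y'\to Y_d$ is skeletally proper. The latter is a $G$-homotopy equivalence, being the pushout of one along a $G$-cofibration. Let $f_d$ be the composite. For $d\geqslant\dim X/G$, we have $T_d=T$.
\end{proof}

\section{Actions of low cohomogeneity}\label{sec:low}

\begin{defn}
A \textbf{cohomology $G$-manifold} is a second-countable $\Z$-cohomology manifold of finite covering dimension, with a proper $G$-action whose fixed sets are locally contractible. It is a \textbf{topological $G$-manifold} if all of its fixed sets are topological manifolds without boundary.
\end{defn}

These are the spaces of \cite[7.1, 7.3]{Khan3}, where finite covering dimension is derived at the start of the proof. That proof shows they are $G$-ANRs, so the preceding sections apply. We write $M_{(H)}$ for the set of points whose isotropy group is conjugate to $H$.

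For compact groups, the next facts are in \cite[VII, IX]{Borel} and \cite{MY}. They pass to proper actions because slices, being local direct factors, are cohomology manifolds; see also \cite{Biller}.

\begin{lem}[Mann--Floyd--Bredon, Montgomery--Yang]\label{lem:principal}
Let $M$ be a cohomology $G$-manifold with $M/G$ connected.
\begin{enumerate}
\item In a slice at $x$, only finitely many $G_x$-orbit types occur near $x$.
\item There is a principal orbit type $(H)$: the set $M_{(H)}$ is open and dense, $M_{(H)}/G$ is connected, and every isotropy group contains a conjugate of $H$.
\item $M_{(H)}/G$ is a cohomology manifold of dimension $\dim M-\dim G/H$, and this number equals $\dim M/G$.
\end{enumerate}
\end{lem}

\begin{lem}[Illman]\label{lem:Illman}
Suppose $M/G$ is triangulated so that the orbit type is constant on each open simplex. After subdivision, the preimages of the open simplices are the open cells of a locally finite $G$-CW structure on $M$.
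\end{lem}

\begin{proof}
For compact groups acting on Hausdorff spaces, one barycentric subdivision suffices \cite[\S\S5--6]{Illman83}. In general, first subdivide so that each closed simplex lies in the image of a tube. The orbit type of the slicing group is then locally constant, hence constant, on each open face. This is because a compact Lie group is not isomorphic to a proper closed subgroup of itself. Apply the compact case to the part of the slice over each simplex.
\end{proof}

Results of the following kind go back to Montgomery--Samelson--Yang \cite{MSY}; for locally smooth actions see \cite[IV.4]{BredonTG}. We prove the form that we need. We use Wilder's theorem that second-countable (co)homology manifolds of dimension at most two are manifolds \cite[V.16.32]{BredonST}.

\begin{lem}\label{lem:surface}
Let $M$ be a cohomology $G$-manifold, with $Q:=M/G$ connected and $\dim Q\leqslant2$. Then $Q$ is a manifold with possibly empty boundary. The nonprincipal orbits form the union of $\partial Q$ and a closed discrete set. Moreover, $M$ admits a locally finite $G$-CW structure.
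\end{lem}

\begin{proof}
Let $S\subseteq Q$ be the set of principal orbits, and put $R:=Q-S$. By $(*)$, the spaces $Q$ and $R$, and the closed sets $GM^J/G$ for $J$ compact, are locally contractible. By Lemma~\ref{lem:principal} and Wilder's theorem, $S$ is a manifold of dimension $\dim Q$. It meets each connected open set in a dense connected subset. If $\dim Q=0$, then $Q$ is a point. If $\dim Q=1$, then small connected neighborhoods of a point of $R$ meet $S$ in rays, so that point is an endpoint of $Q$.

Let $\dim Q=2$ and $x\in R$. Choose a connected open neighborhood $U$ of $x$ that contracts in $Q$. A polygonal circle $c\subseteq U\cap S$ has a dual class in $H^1(Q;\Z/2)$, which vanishes on loops in $U$. So $c$ is two-sided and separates $U$ into two components. In particular, $U\cap S$ is planar. If $x$ is isolated in $R$, it compactifies a single isolated planar end of $S$, and so has a euclidean neighborhood.

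Suppose $x$ belongs to the set $R'$ of nonisolated points of $R$. Its component $R_x$ in $R$ is open in $R$ and has more than one point. Choose an arbitrarily small compact neighborhood $N\subseteq U$ of $x$ with $N\cap R\subseteq R_x\not\subseteq N$. Since $U-x$ is connected and locally connected, the frontier of $N$ lies in a continuum in $U-x$. Let $U'\subseteq N$ be a connected open neighborhood of $x$ missing that continuum.

For a polygonal circle $c\subseteq U'\cap S$, one component $\Delta$ of $U-c$ misses the continuum, and so lies in $N$. The set $\Delta\cap R$ is open and closed in $R$ and is a proper subset of $R_x$, so it is empty. Thus $\Delta\cup c$ is a compact planar surface with one boundary circle, that is, a disc in $N\cap S$. The open surface $U'\cap S$ has the homotopy type of a graph, and simple loops normally generate its fundamental group. So $U'\cap S\to N\cap S$ is nullhomotopic.

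By the Eilenberg--Wilder criterion \cite[\S2]{Torunczyk}, it follows that $V-R'\to V$ is a weak equivalence for every open $V\subseteq Q$. Hence $H_*(Q,Q-x)=0$ for $x\in R'$. So $Q$ is a homology $2$-manifold whose boundary, the set where local homology vanishes, is $R'$. By Mitchell's theorem \cite{Mitchell}, this boundary is a homology $1$-manifold. By Mayer--Vietoris, the double of $Q$ along $R'$ is a homology $2$-manifold. Both are manifolds by Wilder's theorem. The Schoenflies theorem now shows that $Q$ is a surface with boundary $R'$.

Finally, each $GM^J/G$ meets $\partial Q$ in a closed, locally connected set, which is a locally finite union of points and connected $1$-manifolds. By \ref{lem:principal}(1), the orbit type along $\partial Q$ changes only at a closed discrete set. Triangulate $Q$ with these points and the isolated points of $R$ among the vertices, and apply Lemma~\ref{lem:Illman}.
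\end{proof}

For a type $(H,C)$, let $W$ be the stabilizer of $C$ in $N_GH/H$, and let $C_H$ be the set of points of $C$ with isotropy group exactly $H$. Note that the orbits of $N_GH$ in any $(G/J)^H$, with $J$ compact, are open. Indeed, the tangent space at a point with isotropy algebra $\mathfrak j$ is $(\mathfrak g/\mathfrak j)^H=\mathfrak g^H/\mathfrak j^H$.

\begin{lem}\label{lem:delta}
Let $(H,C)$ be a type of a topological $G$-manifold $M$. Then $C$ is a topological $W$-manifold, and $C_H/W$ is a cohomology manifold with
\[
\dim C_H/W=\dim C/W=\delta(H,C).
\]
\end{lem}

\begin{proof}
The fixed sets of subgroups of $W$ are open and closed in fixed sets of $M$. The set $C_H$ is nonempty and, by the slice theorem, open in $C$. The group $W$ acts freely on it, so it consists of principal $W$-orbits. Now \ref{lem:principal}(3) gives everything except the last equality.

Each $M_{(J)}\to M_{(J)}/G$ is a bundle with fiber $G/J$. By the remark on open orbits, the surjection $C/W\to GC/G$ is locally injective over each orbit type. These countably many strata are $\sigma$-compact, so the sum theorem gives the last equality.
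\end{proof}

\begin{prop}\label{prop:low}
Let $M$ be a topological $G$-manifold. Then $M_2$ admits a locally finite $G$-CW structure.
\end{prop}

\begin{proof}
Put $M[j]:=\{x\in M_2\mid\dim C_x\leqslant j\}$. This is closed, by the proof of Lemma~\ref{lem:closed}. It is empty for $j=-1$ and equals $M_2$ for $j=\dim M$. Assume that $M[j-1]$ has a locally finite $G$-CW structure.

Let $(H,C)$ be a type with $\delta(H,C)\leqslant2$ and $\dim C=j$. For $y\in C-C_H$, the manifold $C_y$ is a closed proper subset of the connected manifold $C$, so it has smaller dimension. Hence $C-C_H=C\cap M[j-1]$. By the remark on open orbits, this set is a $W$-CW complex. Its orbit space $P$ is closed in $Q:=C/W$, so it is a locally finite CW complex.

By Lemmas~\ref{lem:surface} and~\ref{lem:delta}, $Q$ is a manifold with boundary, of dimension at most two. The nonfree $W$-orbits form a subcomplex of $P$, so $\partial Q$ is a subcomplex of the graph $P^{(1)}$. By the Schoenflies theorem, $Q$ has a triangulation in which $P^{(1)}$ is a subcomplex. By invariance of domain, each open $2$-cell of $P$ is a component of $Q-P^{(1)}$. So $P$ is a subcomplex with frontier in $P^{(1)}$, and the $W$-orbit type is constant on open simplices. Apply Lemma~\ref{lem:Illman} to the $W$-space $C$. The simplices outside $P$ give free $W$-cells, hence cells $G/H\x D^k$ in $M$, whose interiors partition $GC_H$.

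Do this for one type from each conjugacy class with $\delta\leqslant2$ and $\dim C=j$. We claim the new cells form a locally finite family. Otherwise, points of distinct new open cells converge to a point $y$ within a slice at $y$. By \ref{lem:principal}(1), after translating by $G_y$ and passing to a subsequence, they all have the same isotropy group $H$. They then eventually lie in the same component $C$ of $M^H$. This contradicts the local finiteness of the triangulation of $C/W$.

Subdivide the old cells of degree one at the endpoints of the new ones. We obtain a locally finite $G$-CW structure on $M[j]$.
\end{proof}

\section{Equivariant topological manifolds}

\begin{thm}\label{thm:main}
Let $G$ be any Lie group, and let $M$ be a cohomology $G$-manifold. Then $M$ is $G$-homotopy equivalent to a countable, locally finite, proper $G$-CW complex $Y$ with the following properties.
\begin{enumerate}
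\item Each cell $\sigma$ is labelled by a type of $M$ and has degree at most $\max(3,\delta(\sigma))$. In particular, every isotropy group of $Y$ occurs in $M$.
\item $\dim Y\leqslant\dim M$ and $\dim Y/G\leqslant\dim M/G$.
\item If $M$ is a topological $G$-manifold, then each cell $\sigma$ has degree at most $\delta(\sigma)$. Further, for every compact $H\leqslant G$, each component of $Y^H$ has dimension at most that of the corresponding component of $M^H$.
\end{enumerate}
\end{thm}

\begin{proof}
We may treat the components of $M/G$ separately, so assume it is connected. Apply Theorem~\ref{thm:ANR}, which gives (1). If $\dim M/G\leqslant2$, or if $M$ is a topological $G$-manifold, use the improved bound. This is allowed by Lemma~\ref{lem:surface} or Proposition~\ref{prop:low}, respectively.

In every case, each cell $G/J\x D^k$ has $k\leqslant\dim M/G$. The group $J$ contains a principal isotropy group, so $k+\dim G/J\leqslant\dim M$ by Lemma~\ref{lem:principal}. The sum theorem gives (2).

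For (3), consider a cell $G/J\x D^k$ with label $(J,C')$, and a component $O$ of $(G/J)^H$. Pick $x\in C'$ with $G_x=J$. Near $Gx$, the set $M_{(J)}$ is a product $G/J\x\Sigma$. By Lemma~\ref{lem:delta}, we may take $\Sigma$ to be a connected cohomology manifold of dimension $\delta(J,C')$. The connected set $O\x\Sigma$ lies in a component $C$ of $M^H$, and $O\x D^k$ lies in the corresponding component of $Y^H$. Hence
\[
\dim(O\x D^k)\leqslant\dim O+\delta(J,C')=\dim(O\x\Sigma)\leqslant\dim C .
\]
Apply the sum theorem once more.
\end{proof}

The same proof covers topological $G$-manifolds whose components have unbounded dimension. The bounds are optimal for each individual cocompact action.

\begin{prop}\label{prop:sharp}
Let $M$ be a topological $G$-manifold with $M/G$ compact. Let $Y$ be any $G$-CW complex that is $G$-homotopy equivalent to $M$. For each type $(H,C)$, the complex $Y$ has a cell with that label and of degree $\delta(H,C)$. Consequently, $Y$ satisfies the reverse of each dimension inequality in \ref{thm:main}(2) and (3).
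\end{prop}

\begin{proof}
In $GM^H/G$, collapse to a base point all orbits whose label is not conjugate to $(H,C)$. Do the same in $GY^H/G$. The equivalences and their homotopies respect the collapsed sets, so the two quotients are homotopy equivalent. The first is the one-point compactification of $C_H/W$. The second is a CW complex whose cells, apart from the base point, correspond to the cells of $Y$ with label $(H,C)$. By Lemma~\ref{lem:delta}, $H_c^{\delta}(C_H/W;\Z/2)\neq0$ for $\delta=\delta(H,C)$. So one of those cells has degree $\delta$.

The space $M/G$ is a countable union of the sets $\Sigma$ in the preceding proof, and each component of a fixed set of $M$ is a countable union of the sets $O\x\Sigma$. The cells just found contribute sets of the same dimensions to $Y/G$ and to the corresponding fixed component of $Y$.
\end{proof}

The preprint \cite{HS} announces the Hilbert--Smith conjecture: a second-countable locally compact group acting faithfully on a connected manifold is a Lie group. Only the next statement depends on it.

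\begin{cor}\label{cor:lc}
Assume the theorem of \cite{HS}. Let $G$ be a second-countable locally compact group, acting properly on a manifold $M$ so that all fixed sets are manifolds. Then $M$ is $G$-homotopy equivalent to a countable, locally finite, proper $G$-CW complex $Y$ with $\dim Y^H\leqslant\dim M^H$ for all compact $H\leqslant G$.
\end{cor}

\begin{proof}
Let $M_0$ be a component of $M$. Its stabilizer $G_0$ is open, and the kernel $N$ of the action of $G_0$ on $M_0$ is compact. By \cite{HS}, $G_0/N$ is a Lie group. Theorem~\ref{thm:main} gives a $G_0/N$-complex $Y_0$ for $M_0$. Take the disjoint union of the complexes $G\x_{G_0}Y_0$ over the orbits of components.
\end{proof}

Lastly, we explain why \ref{thm:main}(3) is not asserted for all cohomology $G$-manifolds. The construction is a standard use of an action on a disc without fixed points.

\begin{exm}\label{exm:ENR}
Let $F\subseteq\R^k$ be a nonempty closed euclidean neighborhood retract. The group $G=A_5$ acts simplicially on some disc $D^n$ without fixed points \cite{FR}. Extend the action over an open collar to $\R^n$. In $\R^k\x\R^n$, collapse each disc $x\x D^n$ with $x\in F$ to a point, and call the resulting $G$-space $M$. For unit vectors $v$, the formula
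\[
(x,tv)\longmapsto\bigl(x,\ (\min(t,1)\operatorname{dist}(x,F)+\max(t-1,0))\,v\bigr)
\]
induces a homeomorphism $M\to\R^{k+n}$. Each $M^H$ is obtained by attaching $\R^k\x(\R^n)^H$ to $F$ along $F\x(D^n)^H$, so it is an ANR. Also $M^G=F$. Thus the inequality $\dim Y^G\leqslant\dim M^G$ for all cohomology $G$-manifolds would imply that every two-dimensional euclidean neighborhood retract has the homotopy type of a $2$-complex.
\end{exm}

\end{document}
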